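\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\numberwithin{equation}{section}

\begin{document}

\title[Odd torsion in smooth structures on $\CP^n$]{Odd torsion in the smooth structures\\ on complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

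\begin{abstract}
Let $C(\CP^n)$ be the group of concordance classes of smooth structures on $\CP^n$. By combining infinitely many primes, Hou, Kong and Xu showed that this group is nonzero for a set of $n$ of density one. They conjectured that it is nonzero for all $n\geq4$.

We prove two results that hold at a single prime and in every large dimension. For each odd prime $p$, we determine exactly when $C(\CP^n)$ has $p$-torsion. It does for all $n\geq p^3-p^2+p-2$, and this bound is sharp. For $p\geq5$, we show that the $p$-rank tends to infinity: $C(\CP^n)$ contains $(\Z/p)^r$ as soon as $n\geq p^{10r-7}$.

The proofs extend $\beta$-elements over long ranges of cells, and then rescale those ranges by the $p$-th power map of the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $n\geq3$, the smooth structures on the topological manifold $\CP^n$, taken up to concordance, form a finite abelian group $C(\CP^n)$. This group is nonzero precisely when some smooth manifold is homeomorphic to $\CP^n$ without being diffeomorphic to it. Our subject is the odd torsion of $C(\CP^n)$.

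Farrell--Jones \cite{FJ} found exotic smooth structures on $\CP^{4k+1}$ for all $k\geq1$, and Kasilingam \cite{Kas} treated the dimensions $n\leq8$. Further congruence classes follow from work of Bauer--Quigley \cite{BQ} and Basu--Biswas \cite{BB}. The work closest to ours is that of Hou--Kong--Xu \cite{HKX}, who conjectured that $C(\CP^n)\neq0$ for every $n\geq4$. They verified this in $266$ of the residue classes modulo $288$, and on a set of natural density one. The latter set is a union over all primes $p\geq5$, to which the prime $p$ contributes a set of density less than $1/p$.

Our first result shows that each odd prime by itself accounts for all but finitely many dimensions, and it identifies the exceptions.

\begin{thmx}\label{thm:A}
Let $p$ be an odd prime and $n\geq3$. The group $C(\CP^n)$ has an element of order $p$ if and only if
\begin{enumerate}
\item $n\geq n_p:=p^3-p^2+p-2$, or
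\item $0\leq n-t(p^2-1)+kp\leq p-2$ for some integers $1\leq k\leq t\leq p-1$.
\end{enumerate}
\end{thmx}

The dimensions in (ii) are at most $p^3-p^2-p-1$, so the threshold $n_p$ is sharp. For example, $C(\CP^n)$ has $3$-torsion exactly when $n\in\{5,6,10,11,13,14\}$ or $n\geq19$.

Our second result is that the $p$-rank grows at least logarithmically, with no exceptional set of dimensions.

\begin{thmx}\label{thm:B}
Let $p\geq5$ be a prime and $r\geq1$. For every $n\geq p^{10r-7}$, the group $C(\CP^n)$ has a subgroup isomorphic to $(\Z/p)^r$.
\end{thmx}

Thus a finite abelian group whose exponent is squarefree and prime to $6$ embeds in $C(\CP^n)$ for all sufficiently large $n$.

Theorem~\ref{thm:A} at $p=3$, together with \cite{HKX}, leaves only the dimensions $16$ and $18$ of the conjecture. These are easily supplied, and we record the following consequence.

\begin{corx}\label{cor:C}
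There is an exotic smooth structure on $\CP^n$ for each $n\geq4$. The number of diffeomorphism types of manifolds homeomorphic to $\CP^n$ is at least half the product of the odd primes $p\leq n^{1/3}$.
\end{corx}

\begin{rmk}
We do not determine the dimensions in which there is $2$-torsion, and we do not prove that the $2$-rank or the $3$-rank tends to infinity. We make no claim that the exponent in Theorem~\ref{thm:B} is optimal.
\end{rmk}

\subsection{From smooth structures to intervals of dimensions}
As in \cite{HKX}, we replace $C(\CP^n)$ by the stable cohomotopy group $[\CP^n,S^0]$ and detect elements on the $2$-line of the Adams--Novikov spectral sequence (ANSS). Hou--Kong--Xu proved that a $\beta$-element in $\pi_{2m}S^0$ stays nonzero on $\CP^m$. It therefore gives an exotic structure on every $\CP^n$ over which it extends. At odd primes they extend it by splitting off the bottom cell of a stunted projective space, which is possible only over a short range.

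We work instead with coefficients in the complexes $S^0/(p,v_1^J)$ through which the $\beta$-elements factor. An interval of dimensions over which a $\beta$-element extends with such coefficients is called a \emph{window}. If $n$ lies in $r$ windows with different left endpoints, then $C(\CP^n)$ has $p$-rank at least $r$ (Theorem~\ref{thm:detection}).

\subsection{Methods for constructing long windows}
We use two methods.

\begin{enumerate}[label=(\arabic*)]
\item \textbf{The block method.} The element $\beta_{sp}$ lives on a cell of complex dimension divisible by $p$. The relevant cells above it fall into blocks of $p$ cells, each free over the Steenrod power $\cP^1$. Over complete blocks there are no $\beta_1$-towers, and in a long range the only obstruction to an extension is algebraic. We remove that obstruction with an explicit formula involving the $p$-series of the formal group. The resulting windows have length $(p^2+1)(p-1)$ and recur with period $p^3-p$. Divided $\beta$-elements fill the gaps exactly.

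\item \textbf{The rescaling method.} The $p$-th power map of the circle sends the complex orientation $x$ to $[p](x)$, which is divisible by $x^{p^2}$ modulo $(p,v_1)$. We lift this divisibility to homotopy. Pulling back then stretches a window by a factor of almost $p^2$. We show that, for any given $n$, one scale out of every four provides a window containing $n$.
\end{enumerate}

Removing $\beta_1$-towers by means of a $p$-cell complex is a standard step in Ravenel's method of infinite descent \cite[Chapter~7]{Rav}, and our vanishing line is of the kind studied by Miller--Wilkerson \cite{MW}. The second method is phrased in terms of cofibers of Euler classes; other periodicities of such cofibers are studied by Balderrama \cite{Bal}.

\subsection{Organization}
Section~\ref{sec:detection} defines windows and proves the detection criterion. Sections~\ref{sec:extension} and~\ref{sec:series} develop the block method. Sections~\ref{sec:five}, \ref{sec:three} and~\ref{sec:low} apply it to prove Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. Section~\ref{sec:rank} develops the rescaling method and proves Theorem~\ref{thm:B}.

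\section{Concordance classes and the Adams--Novikov $2$-line}\label{sec:detection}

We use the following facts from smoothing theory. They are due to Kirby--Siebenmann \cite{KS}, Sullivan \cite{Sul} and Brumfiel \cite{Bru}, and are collected in \cite[Sections~1.1 and~2]{HKX}.

\begin{theorem}\label{thm:smoothing}
Let $n\geq3$.
\begin{enumerate}
\item The diffeomorphism types of manifolds homeomorphic to $\CP^n$ correspond to the orbits of the automorphism of $C(\CP^n)$ induced by complex conjugation.
\item $C(\CP^n)$ is isomorphic to the kernel of $[\CP^n,SG]\to[\CP^n,G/Top]$.
\item $[\CP^n,SG]$ is the finite set $[\Sigma^\infty\CP^n,S^0]$ with the group law $f\star g=f+g+fg$.
\end{enumerate}
\end{theorem}

The group $[\CP^n,G/Top]$ has no odd torsion. Hence $C(\CP^n)$ and $[\CP^n,SG]$ have the same odd torsion subgroup.

\subsection{Notation and periodic classes}
From now on $p$ is an odd prime, all maps are stable and $p$-local unless stated otherwise, and
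\[
q=2p-2,\qquad P=p^3-p.
\]
We write $\CP_m^n=\CP^n/\CP^{m-1}$. This spectrum splits into $p-1$ summands according to the dimensions of its cells modulo $q$ \cite{MNT}. Let $x\in BP^2\CP^\infty$ be the $p$-typical orientation, and put $z=x^{p-1}$. For a comodule $N$, put $H^{s,t}(N)=\Ext^{s,t}_{BP_*BP}(BP_*,N)$.

Let $V_J$ be the cofiber of $v_1^J\colon\Sigma^{Jq}S^0/p\to S^0/p$. Its top cell has dimension $Jq+2$, and $BP_*V_J=BP_*/(p,v_1^J)$. There are reduction maps $V_{J+k}\to V_J$, and maps $\Sigma^{kq}V_J\to V_{J+k}$ inducing multiplication by $v_1^k$. If $X$ is finite with cells in even dimensions, the ANSS has the form
\[
H^{s,t}\bigl(BP^{-*}X/(p,v_1^J)\bigr)\Longrightarrow[\Sigma^{t-s}X,V_J].
\]
We denote the Hurewicz image of $f\in V_J^*X$ by $h(f)\in BP^*X/(p,v_1^J)$. An element of $BP_*/(p,v_1^J)$ is \emph{spherical in $V_J$} if it is the Hurewicz image of an element of $\pi_*V_J$.

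\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item (Toda \cite{Tod}, Oka \cite{Oka79}) $V_J$ has a unital multiplication if $p\geq5$ or $J\geq2$.
\item (Oka \cite{Oka75,Oka76}; for $J<p$ also Smith \cite{Smi} and Zahler \cite{Zah}) Let $p\geq5$, $1\leq J\leq p$ and $s\geq0$, with $(s,J)\neq(1,p)$. Then $v_2^{sp}$ is spherical in $V_J$.
\item (Belmont--Shimomura \cite{BS}) Let $p=3$. Then $v_2^9$ is spherical in $V_8$, and $v_1^2v_2^3$ and $v_1v_2^6$ are spherical in $V_4$.
\end{enumerate}
\end{theorem}

In the situation of (i), the product of a Hurewicz image with a spherical element is again a Hurewicz image. We use this without comment.

Call a pair $(i,j)$ of positive integers \emph{admissible} if $j=1$, or if $p\mid i$ and $j\leq p$, or if $p^2\mid i$ and $j<p^2$. For such a pair and any $J\geq j$, the two connecting homomorphisms send $v_1^{J-j}v_2^i\in H^0(BP_*/(p,v_1^J))$ to an element
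\begin{equation}\label{eq:degree}
\beta_{i/j}\in H^{2,2m+2}(BP_*),\qquad m=i(p^2-1)-j(p-1)-1.
\end{equation}
This element is nonzero by Miller--Ravenel--Wilson \cite[Theorem~2.6]{MRW}.

\subsection{Windows}

\begin{defn}
Let $1\leq m<n$. The interval $[m,n)$ is a \emph{window of depth $J$} if there is a map $f\colon\CP^{n-1}_+\to\Sigma^{-Jq-2}V_J$ such that
\[
h(f)=v_1^{J-j}v_2^i\,x^m+O(x^{m+1})
\]
for an admissible pair $(i,j)$ with $j\leq J$. We call $v_1^{J-j}v_2^i$ its \emph{leading coefficient}.
\end{defn}

A $V_J$-cohomology class with this leading term lies in the required degree if and only if $m$ is given by \eqref{eq:degree}. The simplest windows are those of \cite[Section~9]{HKX}.

\begin{lemma}\label{lem:short}
Suppose that $(i,j)$ is admissible and $v_1^{J-j}v_2^i$ is spherical in $V_J$. With $m$ as in \eqref{eq:degree}, the interval $[m,m+p-1)$ is a window.
\end{lemma}

\begin{proof}
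The spectrum $\CP_m^{m+p-2}$ is a wedge of spheres, so every map on its bottom cell extends.
\end{proof}

Write $E^s(X)=H^{s,2}(BP^{-*}X)$, using reduced cohomology. The next lemma is \cite[Proposition~8.2]{HKX}. We include a different proof.

\begin{lemma}\label{lem:top}
For $m\geq1$, the map $E^2(S^{2m})\to E^2(\CP^m)$ is injective.
\end{lemma}

\begin{proof}
By the long exact sequence, we must show that $E^1(\CP^m)\to E^1(\CP^{m-1})$ is onto. By induction over the skeleta, it suffices to lift every element of
\[
E^1(S^{2\ell})=H^{1,2\ell+2}(BP_*),\qquad 1\leq\ell<m,
\]
to $E^1(\CP_\ell^m)$. At an odd prime, the image of the complex $J$-homomorphism maps onto the $1$-line \cite[Section~5.3]{Rav}. So the element is the $e$-invariant of a composite of maps of spaces
\[
S^{2\ell+1}\longrightarrow U\longrightarrow SG\simeq Q_0S^0 .
\]
The even homotopy groups of $U$ vanish, so the first map extends over $\Sigma\CP_\ell^m$. The $e$-invariant of the resulting stable map $\Sigma\CP_\ell^m\to S^0$ is the required lift.
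\end{proof}

\begin{theorem}\label{thm:detection}
Suppose that $n\geq3$ lies in $r$ windows with pairwise distinct left endpoints. Then $C(\CP^n)$ contains $(\Z/p)^r$.
\end{theorem}

\begin{proof}
Every element of $[\CP^n,S^0]$ is torsion, and so has positive Adams--Novikov filtration. The $E_2$-term vanishes in odd internal degrees. Hence the filtration is at least $2$, and no differential hits $E^2(\CP^n)$. Taking the class on the $2$-line therefore defines an additive map
\[
\theta\colon[\CP^n,S^0]\longrightarrow E^2(\CP^n).
\]
Products have filtration at least $4$, so $\theta$ is also a homomorphism for $\star$.

Let $f$ define one of the windows, with left endpoint $m$. Restrict $f$ to $\CP^n$ and project to the top cell of $V_J$, obtaining $\bar f\in[\CP^n,S^0]$. By the geometric boundary theorem \cite[Theorem~2.3.4]{Rav}, $\theta(\bar f)$ is, up to sign, the image of $h(f)$ under the two connecting homomorphisms. It is therefore killed by $p$ and restricts to zero on $\CP^{m-1}$. On $\CP^m$ it restricts to the image of $\pm\beta_{i/j}$, which is nonzero by Lemma~\ref{lem:top}.

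The left endpoints are distinct, so the $r$ classes $\theta(\bar f)$ are linearly independent over $\F_p$. Thus the finite abelian group $[\CP^n,SG]$ has $p$-rank at least $r$. Now apply Theorem~\ref{thm:smoothing}.
\end{proof}

\section{An extension criterion}\label{sec:extension}

In this section we show that, over complete blocks of cells, the extension problem is algebraic.

\begin{theorem}\label{thm:extension}
Let $m$ and $\ell$ be positive integers with $p\mid m$ and $\ell\equiv1\pmod p$, and put $n=m+\ell(p-1)$. Let
\[
g=g_0x^m+O(x^{m+1})\in BP^*\CP^{n-1}/(p,v_1^J)
\]
be a homogeneous primitive element. Suppose that $g_0$ has degree $wq$ and is spherical in $V_J$.
\begin{enumerate}
\item If $w+\ell<p^3-p^2+p$, there is an $f\in V_J^*\CP^{n-1}$ with $h(f)=g_0x^m+O(x^{m+1})$.
\item If $p=3$ and $w+\ell\leq24$, there is an $f\in V_{J+3}^*\CP^{n-1}$ with $h(f)=v_1^3g_0x^m+O(x^{m+1})$.
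\end{enumerate}
\end{theorem}

\subsection{A vanishing line}
Let $I=(p,v_1,v_2,\dots)$ and $\cP_*=BP_*BP/I=\F_p[t_1,t_2,\dots]$. Call a comodule $N$ \emph{$\cP^1$-free} if it is finitely generated and free over $BP_*$, and $N/IN$ is free over $\F_p[\cP^1]/(\cP^1)^p$. Define
\[
\omega(2k+1)=kp^2+p,\qquad \omega(2k+2)=kp^2+2p+1\qquad(k\geq0).
\]

\begin{lemma}\label{lem:vanishing}
Let $N$ be $\cP^1$-free and zero in degrees below $d$. Let $N'$ be $N/p$ or $N/(p,v_1^J)$.
\begin{enumerate}
\item If $s\geq1$ and $t-d<\omega(s)q$, then $H^{s,t}(N')=0$ and $H^{s,t}(N)=0$.
\item If $p=3$ and $t-d<27q$, then multiplication by $\beta_{3/3}$ maps $H^{3,t-9q}(N')$ onto $H^{5,t}(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the cobar complex of $N'$ by powers of $I$. This filtration is finite in each degree. The associated graded complex is the cobar complex of $\cP_*$ with coefficients in $\operatorname{gr}N'$. This comodule is the tensor product of $N/IN$ with a nonnegatively graded comodule. Hence it is zero below degree $d$ and is free over $\F_p[\cP^1]/(\cP^1)^p$.

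Next give $\cP_*$ the May filtration of \cite[Section~3.2]{Rav}, in which $t_i^{p^j}$ has filtration $2i-1$. The associated graded Hopf algebra is the tensor product of the primitively generated algebras $\F_p[t_{i,j}]/(t_{i,j}^p)$. Give an element of $\operatorname{gr}N'$ of degree $e$ the filtration $\lfloor e/q\rfloor$. We have
\[
2i-1\leq |t_i^{p^j}|/q,
\]
with equality only for $(i,j)=(1,0)$. So the coaction respects the filtration, and only its terms in $1,t_1,\dots,t_1^{p-1}$ remain in the associated graded comodule. That comodule is thus cofree over the factor generated by $t_{1,0}$ and trivial over the other factors. The May $E_1$-term is therefore
\[
K\otimes\bigotimes_{(i,j)\neq(1,0)}\Lambda(h_{i,j})\otimes\F_p[b_{i,j}],
\]
where $K\subseteq\operatorname{gr}N'$ is the kernel of $\cP^1$. The classes $h_{i,j}$ and $b_{i,j}$ have cohomological degrees $1$ and $2$.

By the \emph{weight} of a monomial we mean its internal degree divided by $q$. The generators $h_{1,1}$ and $h_{2,0}$ have weights $p$ and $p+1$. Every other generator has weight at least $p^2$. It follows that a monomial of cohomological degree $s$ has weight at least $\omega(s)$. This proves (i) for $N'$. The statement for $N$ follows from that for $N/p$, since $H^{s,t}(N)$ is finitely generated over $\Z_{(p)}$.

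For (ii), consider the mapping cone of multiplication by a cocycle representing $\beta_{3/3}$. The reduction of $\beta_{3/3}$ modulo $I$ is $\pm b_{1,1}$ \cite[Section~9]{MRW}. After passing to the first associated graded complex, we may thus replace the cocycle by the standard representative of $b_{1,1}$. Since $b_{1,1}$ acts injectively on the $E_1$-term above, the May $E_1$-term of the cone is obtained by omitting this generator.

The remaining polynomial generators have weight at least $12$. The lightest exterior generators have weights $3,4,9,12,13$. A monomial of cohomological degree $5$ has one, three or five exterior factors, and then has weight at least $27$, $28$ or $41$ respectively. So $H^{5,t}$ of the cone vanishes, which proves (ii).
\end{proof}

\subsection{Extending over complete blocks}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $X$ be the summand of $\Sigma^{-2m}\CP_m^{n-1}$ containing the bottom cell. It has one cell in each dimension $kq$ with $0\leq k<\ell$, corresponding to $x^mz^k$. Put $F=X/S^0$ and $N=BP^{-*}F$. Since $p\mid m$,
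\[
\cP^1(x^mz^k)=-k\,x^mz^{k+1}.
\]
As $p\mid\ell-1$, the comodule $N$ is $\cP^1$-free, with blocks $\{1,\dots,p\}$, $\{p+1,\dots,2p\}$, and so on. Its lowest degree is $d=-(\ell-1)q$.

Choose $e\in\pi_{wq}V_J$ with Hurewicz image $g_0$. The obstruction to extending $e$ over $\Sigma^{wq}X$ is a class $o\in[\Sigma^{wq-1}F,V_J]$. By sparseness, the only groups of the ANSS that contribute to it are
\[
A_k=H^{kq+1,(w+k)q}\bigl(N/(p,v_1^J)\bigr),\qquad k\geq0.
\]
For $A_k$ we have $t-d=(w+\ell+k-1)q$. By the geometric boundary theorem, the class of $o$ in $A_0$ is the image of $g_0$ under the connecting homomorphism of $S^0\to X\to F$. This image is zero, because $g_0$ lifts to the primitive element $g$.

In case (i), for every $k\geq1$ we have
\[
w+\ell+k-1<k(p-1)p^2+p=\omega(kq+1).
\]
So $A_k=0$ by Lemma~\ref{lem:vanishing}(i), and $o=0$. An extension of $e$, pulled back to $\CP^{n-1}$, is the required class.

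In case (ii), Lemma~\ref{lem:vanishing}(ii) shows that the class of $o$ in $A_1$ is $\beta_{3/3}u$, where $u\in H^3(N/(3,v_1^J))$ has $t-d\leq15q$. Since $\omega(4)=16$, the image of $u$ in $H^4(N/3)$ is zero. Hence $u$ lifts to some $\tilde u\in H^3(N/3)$.

Let $o'$ be the image of $o$ under $v_1^3\colon\Sigma^{3q}V_J\to V_{J+3}$. Its class in filtration $5$ is the reduction of $v_1^3\beta_{3/3}\tilde u$. Now $v_1^3\beta_{3/3}=0$ in $H^2(BP_*/3)$. Indeed, $\beta_{3/3}$ is the Bockstein of a class killed by $v_1^3$, and $v_1^3$ commutes with the Bockstein because it is invariant modulo $9$. So $o'$ has filtration at least $9$.

In filtration $4k+1$ with $k\geq2$, the group contributing to $o'$ has $t-d\leq(26+k)q$. It vanishes, since $26+k<18k+3=\omega(4k+1)$. Thus $o'=0$, and the image of $e$ in $\pi_*V_{J+3}$ extends.
\end{proof}

\section{Computations of primitive series}\label{sec:series}

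We now produce the algebraic input for Theorem~\ref{thm:extension}. All computations in this section are modulo $p$. All series are homogeneous, so their exponents of $x$ increase in steps of $p-1$.

Let
\[
t(x)=\sum\nolimits^F_{i\geq0}t_ix^{p^i}=x\bigl(1+t_1z+O(z^2)\bigr)
\]
be the universal strict isomorphism. For $g\in BP_*[[x]]$, let $g^R$ be obtained by applying $\eta_R$ to the coefficients, and put
\[
dg=g^R(x)-g(t(x)).
\]
Then $g$ is primitive in $BP^*\CP^{n-1}/(p,v_1^J)$ if and only if $dg\equiv0$ modulo $(v_1^J,x^n)$. Up to the substitution $x\mapsto t(x)$, this is the cobar differential of \cite[Section~7.1]{HKX}.

We use the standard congruences \cite[Section~4.3]{Rav}
\begin{equation}\label{eq:right}
\begin{gathered}
\eta_Rv_1=v_1,\qquad \eta_Rv_2=v_2+v_1t_1^p-v_1^pt_1,\\
\eta_Rv_3\equiv v_3+v_2t_1^{p^2}-v_2^pt_1\pmod{v_1}.
\end{gathered}
\end{equation}
In particular, $v_2^p$ is invariant modulo $v_1^p$. From the expansion of $t(x)$ we get
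\begin{equation}\label{eq:power}
d\bigl(x^{cp^k}\bigr)=x^{cp^k}\bigl(-c\,t_1^{p^k}z^{p^k}+O(z^{2p^k})\bigr).
\end{equation}
Finally, let $y=[p](x)$. It satisfies
\begin{equation}\label{eq:y}
\begin{gathered}
y=v_1x^p+O(x^{p+1}),\qquad y\equiv v_2x^{p^2}+O(x^{p^2+1})\pmod{v_1},\\
y(t(x))=t(y^R(x)).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:series}
Let $m=pa+p^2c$, where $0\leq a\leq p-1$ and $c\geq0$.
\begin{enumerate}
\item The series
\[
G=v_2^py^ax^{p^2c}+c\,v_1^ax^m\bigl(v_2^{p-1}v_3z^{p^2}-v_2^{2p-1}z^{p^2-1}\bigr)
\]
has leading term $v_1^av_2^px^m$ and is primitive modulo $(v_1^{a+1},x^mz^{p^2+1})$.
\item If $p\mid c$, the series
\[
G'=y^ax^{p^2c}-a\,v_1^{a-1}v_2^px^mz^{p^2+p-1}
\]
has leading term $v_1^ax^m$ and is primitive modulo $(v_1^{a+1},x^mz^{p^2+p+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
We work modulo $v_1^{a+1}$, noting that $a+1\leq p$. Terms with coefficient $a$ are read as zero when $a=0$. By \eqref{eq:y},
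\[
(y^R)^p=x^{p^3}\bigl(v_2^p+O(z)\bigr).
\]
For $a\geq1$ we have
\[
d(y^a)=(y^R)^a-t(y^R)^a=-(y^R)^{a-1}(y^R)^p\bigl(a\,t_1+O(z)\bigr).
\]
Since $p^3-p=(p^2+p)(p-1)$, this gives
\begin{equation}\label{eq:dy}
d(y^a)=x^{pa}z^{p^2+p}\bigl(-a\,t_1v_1^{a-1}v_2^p+O(z)\bigr).
\end{equation}
This formula holds trivially for $a=0$.

(i) By \eqref{eq:power} and \eqref{eq:dy}, modulo $x^mz^{p^2+1}$,
\[
d\bigl(v_2^py^ax^{p^2c}\bigr)\equiv-c\,v_1^av_2^pt_1^{p^2}x^mz^{p^2}.
\]
The other two terms of $G$ are multiples of $v_1^a$, so their coefficients may be computed modulo $v_1$. The exponent of $x$ in $x^mz^{p^2-1}$ is $1$ modulo $p$. Hence \eqref{eq:right} and \eqref{eq:power} give
\begin{align*}
d\bigl(c\,v_1^av_2^{p-1}v_3x^mz^{p^2}\bigr)&\equiv c\,v_1^a\bigl(v_2^pt_1^{p^2}-v_2^{2p-1}t_1\bigr)x^mz^{p^2},\\
d\bigl(-c\,v_1^av_2^{2p-1}x^mz^{p^2-1}\bigr)&\equiv c\,v_1^av_2^{2p-1}t_1\,x^mz^{p^2}.
\end{align*}
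The three contributions sum to zero.

(ii) Now $d(x^{p^2c})$ is divisible by $x^{p^2c}z^{p^3}$, and $p^3>p^2+p$. So, modulo $x^mz^{p^2+p+1}$,
\[
d\bigl(y^ax^{p^2c}\bigr)\equiv-a\,t_1v_1^{a-1}v_2^p\,x^mz^{p^2+p}.
\]
The second term of $G'$ has an invariant coefficient, and its exponent of $x$ is $1$ modulo $p$. By \eqref{eq:power}, it contributes the negative of this expression.
\end{proof}

\section{Detection at $p\geq5$}\label{sec:five}

In this section $p\geq5$. For $s\geq1$, let $m_s=sP-p$, so that $\beta_{sp}$ lies in stem $2m_s$. Write
\[
m_s=pa_s+p^2c_s,\qquad 0\leq a_s\leq p-1,
\]
and put
\[
m_s'=\begin{cases}m_{s+1}-(p-1)^2,&p\nmid c_s,\\ m_{s+1}+p-1,&p\mid c_s.\end{cases}
\]

\begin{theorem}\label{thm:long}
For every $s\geq1$, the interval $[m_s,m_s')$ is a window of depth $a_s+1$, with leading coefficient $v_1^{a_s}v_2^{sp}$.
\end{theorem}

\begin{proof}
Put $a=a_s$ and $J=a+1$. Since $a\equiv-s-1\pmod p$, the case $J=p$ occurs only when $p\mid s$. So both $v_2^{sp}$ and $v_2^{(s-1)p}$ are spherical in $V_J$, by Theorem~\ref{thm:known}(ii).

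Suppose that $p\nmid c_s$. Apply Theorem~\ref{thm:extension}(i) to the series $G$ of Proposition~\ref{prop:series}, with $\ell=p^2+1$. The leading coefficient $v_1^av_2^p$ is spherical, being the image of $v_2^p$ under $\Sigma^{aq}V_1\to V_J$. Here $w=a+p^2+p$, so
\[
w+\ell\leq2p^2+2p<p^3-p^2+p.
\]
Multiply the resulting class by $v_2^{(s-1)p}$. This gives the required window, because $\ell(p-1)=P-(p-1)^2$.

Suppose that $p\mid c_s$. Apply Theorem~\ref{thm:extension}(i) to $G'$, with $\ell=p^2+p+1$ and $w=a$, and multiply by $v_2^{sp}$. Now $\ell(p-1)=P+p-1$.
\end{proof}

\begin{cor}\label{cor:cover}
Every $n\geq n_p$ lies in a window whose left endpoint is greater than $n-P$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:short} and Theorem~\ref{thm:known}(ii) to the pairs $(sp,j)$ with $2\leq j\leq p$ and $(s,j)\neq(1,p)$. We obtain the windows
\[
\bigl[m_s-(j-1)(p-1),\ m_s-(j-2)(p-1)\bigr).
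\]
For $s\geq2$ they cover $[m_s-(p-1)^2,m_s)$. For $s=1$ they cover $[n_p,m_1)$. The remaining intervals $[m_s,m_{s+1}-(p-1)^2)$ are covered by Theorem~\ref{thm:long}.
\end{proof}

\section{Detection at the prime $3$}\label{sec:three}

In this section $p=3$, so that $n_3=19$.

\begin{theorem}\label{thm:three}
Every $n\geq19$ lies in a window.
\end{theorem}

\begin{proof}
For each $k\geq0$ we construct the windows in Table~\ref{tab:three}. Together they cover $[19+72k,95+72k)$, which suffices.

\begin{table}[htbp]
\centering
\caption{Three-primary windows. Add $72k$ to both endpoints.}\label{tab:three}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lccc}
\toprule
Element & Depth & Leading coefficient & Window\\
\midrule
$\beta_{(9k+3)/2}$ & $4$ & $v_1^2v_2^{9k+3}$ & $[19,21)$\\
$\beta_{9k+3}$ & $6$ & $v_1^5v_2^{9k+3}$ & $[21,41)$\\
$\beta_{(9k+6)/3}$ & $4$ & $v_1v_2^{9k+6}$ & $[41,43)$\\
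$\beta_{(9k+6)/2}$ & $4$ & $v_1^2v_2^{9k+6}$ & $[43,45)$\\
$\beta_{9k+6}$ & $4$ & $v_1^3v_2^{9k+6}$ & $[45,59)$\\
$\beta_{(9k+9)/6}$ & $6$ & $v_2^{9k+9}$ & $[59,61)$\\
$\beta_{(9k+9)/5}$ & $5$ & $v_2^{9k+9}$ & $[61,63)$\\
$\beta_{(9k+9)/4}$ & $7$ & $v_1^3v_2^{9k+9}$ & $[63,95)$\\
\bottomrule
\end{tabular}
\end{table}

The five windows of length $2$ come from Lemma~\ref{lem:short} and Theorem~\ref{thm:known}(iii). Three remain.

\emph{The case $m=21+72k$.} Here $m\equiv3\pmod9$. Let $G$ be the series of Proposition~\ref{prop:series}(i), with $a=1$. Then $v_1G$ is primitive modulo $(3,v_1^3,x^mz^{10})$. Its leading coefficient $v_1^2v_2^3$ is spherical in $V_3$, by reduction from $V_4$. We have $w=14$ and $\ell=10$, so Theorem~\ref{thm:extension}(ii) gives a $V_6$-cohomology class with leading term $v_1^5v_2^3x^m$. Multiply it by $v_2^{9k}$.

\emph{The case $m=45+72k$.} Here $9\mid m$, so $x^m$ is primitive modulo $(3,x^mz^9)$ by \eqref{eq:power}. Apply Theorem~\ref{thm:extension}(i) with $J=4$, $w=0$ and $\ell=7$. Multiply by the spherical element $v_1^3v_2^{9k+6}$.

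\emph{The case $m=63+72k$.} Write $m=9c$ and put
\[
g=v_1^3x^m+c\,v_2^3x^mz^9.
\]
By \eqref{eq:right}, $\eta_Rv_2^3\equiv v_2^3+v_1^3t_1^9$ modulo $(3,v_1^9)$. Together with \eqref{eq:power}, this shows that $g$ is primitive modulo $(3,v_1^7,x^mz^{18})$. Apply Theorem~\ref{thm:extension}(i) with $J=7$, $w=3$ and $\ell=16$; the inequality there reads $19<21$. Multiply by $v_2^{9k+9}$.
\end{proof}

\section{The dimensions below the threshold}\label{sec:low}

Below $n_p$ the Atiyah--Hirzebruch spectral sequence (AHSS) can be evaluated directly. We use Toda's computation of the stable stems, in the following form.

\begin{theorem}[Toda; see {\cite[Section~4.4]{Rav}}]\label{thm:toda}
Let $p$ be odd. For $0<m<n_p$, the $p$-component of $\pi_{2m}S^0$ vanishes unless $m=t(p^2-1)-kp$, where either $1\leq k\leq t\leq p-1$, or $t=p$ and $k\in\{p-1,p\}$. In these cases it has order $p$ and is generated by
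\[
\xi_{k,t}=\beta_1^{k-1}\beta_{t-k+1}.
\]
If $t\leq p-1$, then $\alpha_1\xi_{k,t}\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n\geq n_p$, combine Theorem~\ref{thm:detection} with Corollary~\ref{cor:cover} and Theorem~\ref{thm:three}.

Let $n<n_p$. By Theorem~\ref{thm:smoothing}, we must decide when the $p$-local group $[\CP^n,S^0]$ is nonzero. In total degree zero, its AHSS is spanned by the classes $\xi_{k,t}[2m]$, where $m=t(p^2-1)-kp\leq n$ and the bracket records the cell. There are no differentials shorter than $d_q$.

Suppose that $t\leq p-1$, so that $p\nmid m$. If $n\geq m+p-1$, then
\[
d_q\bigl(\xi_{k,t}[2m]\bigr)=\pm m\,\alpha_1\xi_{k,t}[2m+q]\neq0.
\]
If $m\leq n\leq m+p-2$, the class is a permanent cycle. It is not a boundary: a boundary would also be a boundary for $\CP^{m+p-1}$, where the class supports a differential (compare \cite[Section~4.1]{HKX}). So these classes survive in exactly the dimensions listed in (ii).

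Suppose that $t=p$. Then $p\mid m$, and $\xi_{k,t}$ is a multiple of $\beta_1$. Let $B$ be the summand of $\CP^m_{m-(p-1)^2}$ containing the top cell. It consists of one complete block, so $BP^{-*}B$ is $\cP^1$-free. The composite of the collapse $B\to S^{2m}$ with $\beta_1$ can only be detected in a filtration $s=2+iq$, where $i\geq0$. The corresponding internal degree exceeds the lowest degree of $BP^{-*}B$ by $(p+i)q$. Since $p+i<\omega(2+iq)$, the composite is null by Lemma~\ref{lem:vanishing}(i). The collapse $\CP^m\to S^{2m}$ factors through $B$, so $\xi_{k,p}[2m]$ is a boundary for every $n\geq m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The lower bound follows from Theorems~\ref{thm:A} and~\ref{thm:smoothing}(i), since $n_p<p^3$.

Theorem~\ref{thm:A} gives an exotic structure for $n\geq19$. Theorem~C of \cite{HKX} gives one for $4\leq n\leq15$ and for $n=17$. For $n=16$ and $18$ we work at the prime $2$.

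Mahowald's element $\eta_5\in\pi_{32}S^0$ is detected by $h_1h_5$ in the Adams spectral sequence \cite{Mah}. It is therefore detected by a class $u$ on the Adams--Novikov $2$-line whose Thom reduction is $h_1h_5$. By \cite[Section~7.1]{HKX}, the kernel of $E^2(S^{32})\to E^2(\CP^{16})$ is $\alpha_1H^{1,32}(BP_*)$. The Thom reduction vanishes on $H^{1,32}(BP_*)$ \cite[Section~9]{MRW}, so $u$ is not in this kernel. Hence $\eta_5$ is nonzero on $\CP^{16}$.

The bottom cell of $\CP_{16}^{18}$ splits off at $2$ \cite[Section~7.3]{HKX}, so $\eta_5[32]$ also survives for $\CP^{18}$. By \cite[Theorem~D]{HKX}, a nonzero surviving class on the $32$-cell yields an exotic structure on $\CP^n$ when $16\leq n\leq30$.
\end{proof}

\section{Growth of the rank at $p\geq5$}\label{sec:rank}

In this section $p\geq5$. We keep the notation of Section~\ref{sec:five} and put $\lambda=p^2/(p^2-1)$. We deduce Theorem~\ref{thm:B} from the following statement by counting.

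\begin{theorem}\label{thm:scaled}
For all $s\geq1$ and $k\geq0$, there is a window with left endpoint $p^{2k}m_s$ and right endpoint at least $p^{2k}(m_s'-\lambda a_s)$.
\end{theorem}

\subsection{Rescaling a window}
We work in the category of spectra with an action of $S^1$, that is, local systems of spectra on $\CP^\infty$. The spectra $V_J$ and $BP$ have the trivial action. Let $L$ be the standard character and $L^p$ its $p$-th tensor power. Denote their Euler classes by
\[
\eps_1\colon S^{-L}\to S^0,\qquad \eps_p\colon S^{-L^p}\to S^0.
\]
The cofiber $S^0/\eps_1^n$ is the dual of $S(nL)_+$, and so is a ring object. For a spectrum $E$ with trivial action, maps $S^0\to E\wedge S^0/\eps_1^n$ correspond to elements of $E^0(\CP^{n-1}_+)$. Restriction along the $p$-th power map $\phi\colon S^1\to S^1$ takes $\eps_1$ to $\eps_p$. On $BP^*\CP^\infty$ it takes $x$ to $y=[p](x)$.

\begin{lemma}\label{lem:euler}
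The class $\eps_p$ acts as zero on $V_1\wedge S^0/\eps_1^{p^2}$.
\end{lemma}

\begin{proof}
This object has a unital multiplication, so it suffices to show that $\eps_p$ annihilates the unit. Their product is an element of $[T,V_1]$, where $T$ is the Thom spectrum of $-L^p$ over $\CP^{p^2-1}$. Let $U$ be the Thom class. The Hurewicz image of the element is $yU$, which is zero modulo $(p,v_1,x^{p^2})$. It remains to show that
\[
H^{s,s}\bigl(BP^{-*}T/(p,v_1)\bigr)=0\qquad\text{for }s>0.
\]
This is clear for odd $s$.

For even $s$, filter by the cells of $T$. They have dimension at most $2p^2-4$, so they contribute groups $H^{s,t}(BP_*/(p,v_1))$ with $t-s\leq2p^2-4$. These groups have a May $E_1$-term generated by $v_2,v_3,\dots$ and all the $h_{i,j}$ and $b_{i,j}$. Every generator other than the exterior class $h_{1,0}$ has weight at least $p$. So a monomial of even cohomological degree $s$ has weight at least $sp/2$. For $s\geq4$ its stem is at least $2pq-4>2p^2-4$, and the groups vanish.

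For $s=2$, only the summand spanned by the classes $z^kU$ with $0\leq k\leq p+1$ contributes. The cell $k$ contributes $H^{2,kq}(BP_*/(p,v_1))$. This group is zero for $k=0$. It is also zero for $k=p+1$, where the only May monomial is $h_{1,0}h_{1,1}$, the boundary of $h_{2,0}$.

Finally, $\cP^1U=0$ because $c_1(L^p)$ is divisible by $p$. So the cells $1\leq k\leq p$ span a $\cP^1$-free subquotient. For it we have $t-d=pq<\omega(2)q$, and Lemma~\ref{lem:vanishing}(i) applies.
\end{proof}

\begin{lemma}\label{lem:compress}
For $J,K\geq1$, the class $\eps_p^{J+K-1}$ acts as zero on $V_J\wedge S^0/\eps_1^{p^2K}$.
\end{lemma}

\begin{proof}
The spectrum $V_J$ has a filtration with $J$ layers, each a suspension of $V_1$. The object $S^0/\eps_1^{p^2K}$ has a filtration with the $K$ layers $S^{-p^2iL}\wedge S^0/\eps_1^{p^2}$, where $0\leq i<K$. The product filtration has $J+K-1$ layers. Each is a wedge of copies of $V_1\wedge S^0/\eps_1^{p^2}$ smashed with spheres. By Lemma~\ref{lem:euler}, $\eps_p$ acts as zero on each layer. The claim follows by induction on the number of layers.
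\end{proof}

\begin{prop}\label{prop:rescale}
Let $[m,n)$ be a window of depth $J\leq p$ with leading coefficient $v_1^{J-1}v_2^i$, and suppose that $n-m\geq J$. Then
\[
\bigl[p^2m,\ p^2(n-J+1)\bigr)
\]
is a window of depth $J$ with leading coefficient $v_1^{J-1}v_2^{i+m}$.
\end{prop}

\begin{proof}
Put $E=\Sigma^{-Jq-2}V_J$ and $n'=p^2(n-J+1)$. View the given class as a map $f\colon S^0\to E\wedge S^0/\eps_1^n$. By Lemma~\ref{lem:compress}, $\eps_p^n$ acts as zero on $E\wedge S^0/\eps_1^{n'}$. So the natural map $E\to E\wedge S^0/\eps_1^{n'}$ extends over $E\wedge S^0/\eps_p^n$. Using such an extension, form
\[
f'\colon S^0\xrightarrow{\ \phi^*f\ }E\wedge S^0/\eps_p^n\longrightarrow E\wedge S^0/\eps_1^{n'}.
\]

Lift $h(f)$ to a homogeneous series $g(x)$, that is, to a map $S^0\to BP\wedge E$. The Hurewicz image of $\phi^*f$ is then the image of $\phi^*g=g(y)$. The second arrow is a map under $E$, so $h(f')$ is $g(y)$ modulo $x^{n'}$.

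By \eqref{eq:y}, the leading term of $g$ contributes
\[
v_1^{J-1}v_2^iy^m=v_1^{J-1}v_2^{i+m}x^{p^2m}+O(x^{p^2m+1}).
\]
Every other term of $g$ has an exponent $e\geq m+p-1$. Since $y\in(v_1x^p,x^{p^2})$, the series $y^e$ is divisible, modulo $v_1^J$, by
\[
x^{p^2(e-J+1)+p(J-1)}.
\]
This exponent exceeds $p^2m$ because $1\leq J\leq p$. So $h(f')$ has the stated leading term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
Apply Proposition~\ref{prop:rescale} $k$ times to the window of Theorem~\ref{thm:long}. At every stage the length is at least $p^2$, so the hypothesis persists. The final right endpoint is
\[
p^{2k}m_s'-a_s\bigl(p^2+p^4+\dots+p^{2k}\bigr)\geq p^{2k}(m_s'-\lambda a_s).\qedhere
\]
\end{proof}

\subsection{Counting the scales}
The rest of the argument is arithmetic. Fix $n$. Call $k\geq0$ a \emph{level} if $\nu_k=n/p^{2k}$ is at least $p^3$. For a level $k$, define $s(k)\geq1$ and $D_k$ by
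\[
m_{s(k)}+\tfrac12\leq\nu_k<m_{s(k)+1}+\tfrac12,\qquad D_k=m_{s(k)+1}-\nu_k.
\]
Call the level \emph{good} if $\nu_k<m_s'-\lambda a_s$ for $s=s(k)$, and \emph{bad} otherwise.

By Theorem~\ref{thm:scaled}, a good level provides a window containing $n$. Its left endpoint $\mu_k=p^{2k}m_{s(k)}$ satisfies
\begin{equation}\label{eq:distance}
p^{2k-1}<\tfrac12p^{2k}\leq n-\mu_k<\bigl(P+\tfrac12\bigr)p^{2k}<p^{2k+3}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $k\geq1$ be a level, and define the integer $i_k$ by
\[
(i_k-1)P<p^2D_k+\tfrac12\leq i_kP.
\]
\begin{enumerate}
\item If $i_k\leq p-2$, then the level $k-1$ is good.
\item If $i_k=p-1$ and the level $k-1$ is bad, then $D_{k-1}\leq1$.
\item If $i_k=p$ and the level $k-1$ is bad, then $D_{k-1}\leq(p-1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_k>-\frac12$, we have $i_k\geq0$. For every $s\geq1$ we have $p^2m_s=m_{p^2s-1}$. Also $\nu_{k-1}=p^2m_{s(k)+1}-p^2D_k$. Comparing with the definition of $s(k-1)$ gives
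\[
m_{s(k-1)}=p^2m_{s(k)+1}-i_kP\equiv p\,i_k\pmod{p^3}.
\]

Put $s=s(k-1)$. If $i_k\leq p-1$, then $a_s=i_k$ and $p\mid c_s$. Hence
\[
m_s'-\lambda a_s=m_{s+1}+p-1-\lambda i_k.
\]
For $i_k\leq p-2$ this exceeds $m_{s+1}+\frac12$, which proves (i). For $i_k=p-1$ it equals $m_{s+1}-1/(p+1)$, which proves (ii). If $i_k=p$, then $a_s=0$ and $m_s'\geq m_{s+1}-(p-1)^2$, which proves (iii).
\end{proof}

\begin{prop}\label{prop:four}
Among any four consecutive levels, at least one is good.
\end{prop}

\begin{proof}
Let $k\geq3$ be a level, and suppose that $k$, $k-1$ and $k-2$ are bad. Since $k$ is bad,
\[
D_k\leq(p-1)^2+\lambda(p-1)<p^2-p+1.
\]
We have $p^2(p^2-p+1)+\frac12\leq pP$, so $i_k\leq p$. As $k-1$ is bad, Lemma~\ref{lem:step} gives $D_{k-1}\leq(p-1)^2$.

Next, $p^2(p-1)^2+\frac12\leq(p-1)P$, so $i_{k-1}\leq p-1$. As $k-2$ is bad, the lemma gives $D_{k-2}\leq1$.

Finally, $p^2+\frac12\leq P$, so $i_{k-2}\leq1$. By the lemma, the level $k-3$ is good.
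\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $n\geq p^{10r-7}$. Every integer $k$ with $0\leq k\leq5(r-1)$ is then a level. For each $j$ with $1\leq j\leq r-1$, Proposition~\ref{prop:four} gives a good level $k$ with $5j-3\leq k\leq5j$. By \eqref{eq:distance}, it provides a window containing $n$ whose left endpoint $\mu$ satisfies
\[
p^{10j-7}<n-\mu<p^{10j+3}.
\]
Corollary~\ref{cor:cover} provides one more window containing $n$, with $n-\mu<p^3$. These $r$ ranges for $n-\mu$ are disjoint, so the $r$ left endpoints are distinct. Theorem~\ref{thm:detection} completes the proof.
\end{proof}

\end{document}
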